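\documentclass{article}
\usepackage{amsmath, amsthm, amssymb, amsfonts}
\title{Specialization of quantum Jordanian and Connes--Moscovici twists
by a $q$-difference equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{exa}{Example}
\newtheorem{rem}{Remark}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\slt}{\mathfrak{sl}_{3}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\begin{document}
\maketitle

\begin{abstract}
Samsonov showed that, for a nonexceptional Lie algebra $\g$ and a suitable
quantum highest root vector, the coboundary of a singular $q$-exponential has
a limit at $q=1$, which is an extended Jordanian twist. We derive this from a
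first-order recursion and the fact that the highest root vector is central in
$\mathfrak{n}_{+}$. The proof covers every simple $\g$ and every quantum
Cartan--Weyl basis. The same recursion yields the $q$-deformation of the
Connes--Moscovici twist inside quantum $\slt$.
\end{abstract}
\hspace{0.9cm}{\it Keywords:} Drinfeld twists, quantum groups,
Connes--Moscovici Hopf algebra

\section{Introduction}
A twist of a Hopf algebra $H[[t]]$ is a series
$\F=1\ot1+O(t)\in(H\ot H)[[t]]$ such that
\begin{equation}
\F^{12}(\Delta\ot\id)(\F)=\F^{23}(\id\ot\Delta)(\F),\qquad
(\varepsilon\ot\id)(\F)=(\id\ot\varepsilon)(\F)=1.
\label{drinfeld}
\end{equation}
Replacing $\Delta$ by $\Delta_{\F}=\F\Delta(\cdot)\F^{-1}$ gives a new Hopf
algebra $H^{\F}[[t]]$. If $W=1+O(t)$ and $\varepsilon(W)=1$, then
$(W\ot W)\F\Delta(W)^{-1}$ is again a twist, said to be equivalent to $\F$
with gauge $W$. The twists equivalent to $1\ot1$ are the coboundaries.

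A coboundary in $U_{q}(\g)[[t]]$ may have a limit at $q=1$ even though its
gauge has none. The limit is then a twist of $U(\g)[[t]]$ which need not be a
coboundary. The Jordanian twists \cite{GZ,KLM} were known to be related to
the standard quantization by singular similarity transformations of matrices
(see \cite[Section 4]{KLM}). Samsonov \cite{S} obtained the universal form of
this relation: for nonexceptional $\g$ and a suitable Cartan--Weyl generator
$e_{\lambda}$ of the highest root $\lambda$, the twist
\begin{equation}
\J(e_{\lambda})=(W\ot W)\Delta(W)^{-1},\qquad
W=\exp_{q_{\lambda}}\Bigl(\frac{t\,e_{\lambda}}{1-q_{\lambda}}\Bigr),\qquad
q_{\lambda}=q^{(\lambda,\lambda)},
\label{J}
\end{equation}
is nonsingular and has a nontrivial limit. His proof, the only one we know,
chooses a normal ordering separately in types $A$, $B$, $C$, $D$. It then
uses the straightening relations for root vectors, the expression of
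$\Delta(e_{\lambda})$ through factors of the universal $R$-matrix \cite{KT},
the dilogarithmic form of $W$, and the Campbell--Hausdorff formula.

Our proof needs none of these. It rests on one observation: the ratio of the
singular $q$-exponentials of $a$ and $b$ is nonsingular as soon as $a$ and
$b$ have the same reduction modulo $q-1$ and this reduction is central. Hence
$\Delta(e_{\lambda})$ never has to be computed. It may be replaced by
$e_{\lambda}\ot1+k_{\lambda}^{-1}\ot e_{\lambda}$, and the problem becomes
that of $\mathfrak{sl}_{2}$.

Section \ref{prelim} proves this observation, and Section \ref{jordan}
deduces the main result, Theorem \ref{main}, for all simple $\g$. The other
two sections treat the application made in \cite{S} to noncommutative
geometry. Let $\HH_{1}$ be the Connes--Moscovici Hopf algebra \cite{CM}. Its
quotient $\HH_{1}'$ by the ideal generated by
$\delta_{2}-\frac12\delta_{1}^{2}$ has generators $X$, $Y$, $Z=\delta_{1}$,
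with $Y$ and $Z$ primitive and
\begin{equation}
[Y,X]=X,\quad [Y,Z]=Z,\quad [X,Z]=\tfrac12Z^{2},\quad
\Delta(X)=X\ot1+1\ot X+Z\ot Y.
\label{H1}
\end{equation}
It carries the Rankin--Cohen series
\begin{equation}
F(t)=\sum_{n\ge0}t^{n}\sum_{j=0}^{n}\frac{S(X)^{j}}{j!}(2Y+j)_{n-j}\ot
\frac{X^{n-j}}{(n-j)!}(2Y+n-j)_{j},
\label{RC}
\end{equation}
where $S(X)=-X+ZY$ and $(\alpha)_{j}=\alpha(\alpha+1)\cdots(\alpha+j-1)$.
Theorem \ref{second} embeds $\HH_{1}'$ into a Jordanian twisting of
$U(\slt)[[t]]$ and quantizes both the embedding and the twist (\ref{RC}).
The quantum algebra involved has generators $k^{\pm1},x,z$ and the structure
\begin{equation}
\begin{gathered}
kxk^{-1}=q^{2}x,\qquad kzk^{-1}=q^{2}z,\qquad q^{2}xz-zx=-tz^{2},\\
\Delta(k)=k\ot k,\qquad \Delta(z)=z\ot k+1\ot z,\\
\Delta(x)=x\ot k^{-1}+1\ot x+t\,z\ot\frac{k-k^{-1}}{1-q^{2}}.
\end{gathered}
\label{H1q}
\end{equation}
We denote it by $\HH_{1,q}'$.

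All the twists considered here, and the change of generators in Section
\ref{connes}, come from \cite{S}. The twist of Section \ref{cg} goes back to
Khoroshkin, Stolin and Tolstoy \cite{KST}, who verify (\ref{drinfeld}) by
means of generalized Faddeev--Volkov identities. In \cite{S,S2} it is reduced
to the Cremmer--Gervais twist \cite{KM} by the five-term relation \cite{FK}.
We verify it directly from the addition law of the $q$-exponential. Finally,
\cite{S} compares the limit twist with (\ref{RC}) only to first order in $t$.
We supply the higher orders by the cohomological induction of Drinfeld
\cite{Dr}. For the quotient $Z=0$, a related equivalence is proved in
\cite{BTY}.

\section{Preliminaries}\label{prelim}
Let $\g$ be a complex simple Lie algebra with simple roots $\alpha_{i}$, the
short roots having square length $2$. The Hopf algebra $U_{q}(\g)$ over
$\C(q)$ has the usual generators $e_{i},f_{i},k_{i}^{\pm1}$. The $e_{i}$
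satisfy the quantum Serre relations, and our conventions are
\[
k_{i}e_{j}k_{i}^{-1}=q^{(\alpha_{i},\alpha_{j})}e_{j},\qquad
[e_{i},f_{j}]=\delta_{ij}\frac{k_{i}-k_{i}^{-1}}{q-q^{-1}},\qquad
\Delta(e_{i})=e_{i}\ot1+k_{i}^{-1}\ot e_{i}.
\]
For $\mu=\sum m_{i}\alpha_{i}$ put $k_{\mu}=\prod k_{i}^{m_{i}}$. In $\g$ we
use root vectors $E_{\beta},F_{\beta}$ $(\beta>0)$ with
$(E_{\beta},F_{\beta})=1$, and we put $H_{\beta}=[E_{\beta},F_{\beta}]$.

Write $\hbar=q-1$, and let $\A$ be the ring of rational functions regular at
$q=1$. Let $\hat U$ be the $\A$-subalgebra generated by
$e_{i},f_{i},k_{i}^{-1}$ and $(k_{i}-1)/\hbar$. It is standard \cite{DK,HK}
that $\hat U/\hbar\hat U\simeq U(\g)$ as Hopf algebras, with
$e_{i}\mapsto E_{\alpha_{i}}$, $f_{i}\mapsto F_{\alpha_{i}}$ and
$(k_{i}-1)/\hbar\mapsto H_{\alpha_{i}}$. This specialization is denoted by a
bar. A series in $t$ is \emph{nonsingular} if its coefficients lie in
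$\hat U$, or in the appropriate tensor power of $\hat U$. Identities between
nonsingular series specialize coefficient by coefficient. In particular a
nonsingular twist specializes to a twist.

Let $p=q^{m}$ with $m$ a nonzero integer, and put
\[
\psi(x)=\psi_{p}(x)=\exp_{p}\Bigl(\frac{x}{1-p}\Bigr)
=\sum_{n\ge0}\frac{x^{n}}{(1-p)(1-p^{2})\cdots(1-p^{n})}.
\]
This is the only series with constant term $1$ satisfying
\begin{equation}
\psi(px)=(1-x)\,\psi(x).
\label{diff}
\end{equation}
It follows that $\psi_{p}(x)^{-1}=\psi_{1/p}(x/p)$. We also set
\[
\langle\kappa\rangle_{n}=\prod_{j=0}^{n-1}\frac{1-p^{j}\kappa}{1-p^{j+1}}.
\]
If $\kappa\in1+\hbar\hat U$ and $(\kappa-1)/(p-1)$ specializes to $-h$, then
each factor lies in $\hat U$, and $\langle\kappa\rangle_{n}$ specializes to
$(-1)^{n}\binom{h}{n}$.

Parts (i) and (ii) of the next statement are Heine's formula and
Sch\"utzenberger's addition law \cite{KC}. The difference equation used in
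the proof appears, for commuting arguments, in \cite{KST}. Part (iii) is the
observation announced above.

\begin{prop}\label{ratio}
Let $a,b$ be elements of a $\C(q)$-algebra.
\begin{enumerate}
\item[\rm(i)] If $b=\kappa a$ and $\kappa$ commutes with $a$, then
$\psi(ta)\psi(tb)^{-1}=\sum_{n}t^{n}\langle\kappa\rangle_{n}a^{n}$.
\item[\rm(ii)] If $bc=p\,cb$, then $\psi(tb+tc)=\psi(tc)\psi(tb)$.
\item[\rm(iii)] Let $a,b$ belong to an $\A$-subalgebra $R$. If
$a\equiv b\pmod{\hbar R}$ and $a$ is central modulo $\hbar R$, then
$\psi(ta)\psi(tb)^{-1}\in R[[t]]$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $G(t)=\psi(ta)\psi(tb)^{-1}=\sum G_{n}t^{n}$. By (\ref{diff}) we have
$G(pt)(1-tb)=(1-ta)G(t)$, that is,
\begin{equation}
(p^{n}-1)\,G_{n}=p^{n-1}G_{n-1}b-aG_{n-1},\qquad G_{0}=1.
\label{rec}
\end{equation}
In case (i) the solution is $G_{n}=\langle\kappa\rangle_{n}a^{n}$. In case
(ii), with $a=b+c$, it is $G_{n}=c^{n}/\prod_{j=1}^{n}(1-p^{j})$. In case
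(iii), if $G_{n-1}\in R$, the right side of (\ref{rec}) lies in $\hbar R$.
Since $p^{n}-1$ is $\hbar$ times a unit of $\A$, we get $G_{n}\in R$.
\end{proof}

Being formal identities, (i) and (ii) remain true with $ta,tb,tc$ replaced by
series divisible by $t$ that obey the same commutation rules.

\section{Jordanian twists for all simple Lie algebras}\label{jordan}
We first isolate the mechanism, because Section \ref{connes} uses it again.
Its proof uses only that $\Delta$ is an algebra homomorphism.

\begin{prop}\label{crit}
Let $B\subset\hat U$ be an $\A$-subalgebra, and let $e,g\in B$ be central
modulo $\hbar B$. Suppose that $g\in1+\hbar\hat U$, that $eg=p\,ge$, and that
\[
\Delta(e)\equiv e\ot1+g\ot e\pmod{\hbar B\ot B}.
\]
Then $(W\ot W)\Delta(W)^{-1}$ is nonsingular for $W=\psi(te)$.
\end{prop}
\begin{proof}
Put $a=e\ot1+g\ot e$. By Proposition \ref{ratio}(ii),
$\psi(ta)=\psi(tg\ot e)\psi(te\ot1)$. Therefore
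\begin{equation}
(W\ot W)\Delta(W)^{-1}=
\Bigl[\psi(t\,1\ot e)\,\psi(t\,g\ot e)^{-1}\Bigr]
\Bigl[\psi(ta)\,\psi(t\Delta(e))^{-1}\Bigr].
\label{factor}
\end{equation}
The first bracket equals $\sum_{n} t^{n}\langle g\rangle_{n}\ot e^{n}$ by
Proposition \ref{ratio}(i), so it is nonsingular. The second is nonsingular
by Proposition \ref{ratio}(iii) with $R=B\ot B$.
\end{proof}

Let $N$ be the $\A$-subalgebra generated by the $e_{i}$. A \emph{quantum
highest root vector} is any $e_{\lambda}\in N$ of weight $\lambda$ which
specializes to a nonzero root vector; we take the latter as $E_{\lambda}$.
The Cartan--Weyl generator attached to any normal ordering \cite{KT} is of
this kind, because it is an iterated $q$-commutator of the $e_{i}$ in which
each step adds two roots whose sum is a root.

\begin{thm}\label{main}
For every simple Lie algebra $\g$ and every quantum highest root vector
$e_{\lambda}$, the twist $\J=\J(e_{\lambda})$ of {\rm(\ref{J})} is
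nonsingular. Its specialization $\overline{\J}$ is a twist of $U(\g)[[t]]$
which is not a coboundary, and
\[
\overline{\J}_{21}\overline{\J}^{\,-1}
=1\ot1+\frac{t}{(\lambda,\lambda)}\,r_{\lambda}+O(t^{2}),\qquad
r_{\lambda}=H_{\lambda}\wedge E_{\lambda}
+\sum_{\beta>0,\ \beta\ne\lambda}[E_{\lambda},F_{\beta}]\wedge E_{\beta}.
\]
\end{thm}

Each unordered pair of positive roots with sum $\lambda$ contributes two
equal terms to the sum. So $r_{\lambda}$ is the extended Jordanian $r$-matrix
$H_{\lambda}\wedge E_{\lambda}+2\sum E_{\gamma_{1}}\wedge E_{\gamma_{2}}$ of
\cite{KLM,S}, for a suitable normalization of the root vectors.

\begin{proof}
We apply Proposition \ref{crit} with $e=e_{\lambda}$, $g=k_{\lambda}^{-1}$,
$p=q_{\lambda}$, and with $B$ generated by the $e_{i}$ and $k_{i}^{\pm1}$.
The relation $eg=p\,ge$ holds because $e$ has weight $\lambda$. We have left
$(k_{i}-1)/\hbar$ out of $B$, so the $k_{i}$ are central modulo $\hbar B$.

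Modulo $\hbar N$ the $e_{i}$ satisfy the classical Serre relations. This
gives a surjection $U(\mathfrak{n}_{+})\to N/\hbar N$. It is bijective, since
its composite with specialization is the inclusion
$U(\mathfrak{n}_{+})\subset U(\g)$. Thus, modulo $\hbar N$, the element $e$
is a Lie polynomial of weight $\lambda$ in the $e_{i}$. It also commutes with
every $e_{i}$ modulo $\hbar N$, because $\lambda+\alpha_{i}$ is not a root.
Hence $e$ is central modulo $\hbar B$.

For $x,y\in N$ of weights $\mu,\nu$, centrality of the $k_{i}$ gives
\[
[x\ot1+k_{\mu}^{-1}\ot x,\ y\ot1+k_{\nu}^{-1}\ot y]\equiv
[x,y]\ot1+k_{\mu+\nu}^{-1}\ot[x,y]\pmod{\hbar B\ot B}.
\]
So the congruence $\Delta(x)\equiv x\ot1+k_{\mu}^{-1}\ot x$ passes from the
$e_{i}$ to all homogeneous Lie polynomials, and hence to $e$. By Proposition
\ref{crit}, $\J$ is nonsingular, and so $\overline{\J}$ is a twist.

It remains to read off the first order. The coefficient of $t$ in $\J$ is
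$(\Delta(e)-e\ot1-1\ot e)/(p-1)$. That of
$\overline{\J}_{21}\overline{\J}^{\,-1}$ is therefore
$\delta(e)/(\lambda,\lambda)$, where $\delta(x)$ is the specialization of
$(\Delta^{\rm op}(x)-\Delta(x))/\hbar$. We recall why $\delta$ is the
standard cobracket,
\[
\delta(x)=\Bigl[\Delta(\overline{x}),\ \sum_{\beta>0}F_{\beta}\wedge
E_{\beta}\Bigr],\qquad x\in N.
\]
Both sides obey the Leibniz rule. Both equal
$H_{\alpha_{i}}\wedge E_{\alpha_{i}}$ for $x=e_{i}$, since the sum over
$\beta\ne\alpha_{i}$ is invariant under the $i$-th $\mathfrak{sl}_{2}$.
Taking $x=e$ gives $\delta(e)=r_{\lambda}\ne0$. Every coboundary of the
cocommutative algebra $U(\g)[[t]]$ is symmetric, so $\overline{\J}$ is not
one.
\end{proof}

\begin{exa}
The first bracket in (\ref{factor}) specializes to the basic Jordanian twist
$\exp\bigl(h\ot\ln(1-tE_{\lambda})\bigr)$, where
$h=H_{\lambda}/(\lambda,\lambda)$. For $\mathfrak{sl}_{2}$ the second bracket
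is $1\ot1$. For $\mathfrak{sl}_{n}$ it accounts for the sum in
\[
r_{\lambda}=(E_{11}-E_{nn})\wedge E_{1n}
+2\sum_{1<j<n}E_{1j}\wedge E_{jn}.
\]
By Remark \ref{unique} below, $\overline{\J}$ is then equivalent to the
extended Jordanian twist of \cite{KLM} with parameter $\xi=-t/2$.
\end{exa}

\section{The Cremmer--Gervais twist in a nonsingular gauge}\label{cg}
From now on $p=q^{2}$. We work in the Hopf algebra $U_{q}'(\slt)$ of
\cite{S}, which is $U_{q}(\slt)$ with an enlarged Cartan part and with the
coproduct changed by an abelian twist. It has commuting group-like generators
$L_{1}^{\pm1},L_{2}^{\pm1}$ with
\[
L_{i}e_{j}L_{i}^{-1}=q^{\delta_{ij}}e_{j},\quad
L_{i}f_{j}L_{i}^{-1}=q^{-\delta_{ij}}f_{j},\quad
k_{1}=L_{1}^{2}L_{2}^{-1},\quad k_{2}=L_{1}^{-1}L_{2}^{2}.
\]
With $k=L_{1}^{2}L_{2}^{-2}$, the coproduct is
\[
\begin{array}{ll}
\Delta(e_{1})=e_{1}\ot1+k^{-1}\ot e_{1},\quad&
\Delta(e_{2})=e_{2}\ot L_{1}+k_{2}^{-1}\ot e_{2},\\[1ex]
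\Delta(f_{1})=f_{1}\ot k_{1}+L_{2}^{-1}\ot f_{1},\quad&
\Delta(f_{2})=f_{2}\ot k^{-1}+1\ot f_{2}.
\end{array}
\]
The form $\hat U$ is now generated by $e_{i},f_{i},L_{i}^{-1}$ and
$(L_{i}-1)/\hbar$. The last elements specialize to the fundamental coweights
$h_{1},h_{2}$. The elements $u=q^{-1}ke_{1}$ and $v=f_{2}$ satisfy
\begin{equation}
\begin{gathered}
ku=p\,uk,\qquad kv=p\,vk,\qquad uv=p\,vu,\\
\Delta(u)=u\ot k+1\ot u,\qquad \Delta(v)=v\ot k^{-1}+1\ot v.
\end{gathered}
\label{uv}
\end{equation}

\begin{prop}\label{twist}
For all $\xi,\zeta\in t\,\C(q)[[t]]$ the element
\[
\begin{aligned}
\F(\xi,\zeta)&=\psi(\xi v\ot1+\zeta u\ot k)\,
\psi(\xi v\ot k^{-1}+\zeta u\ot1)^{-1}\\
&=\sum_{n\ge0}\bigl(1\ot\langle k^{-1}\rangle_{n}\bigr)
(\xi v\ot1+\zeta u\ot k)^{n}
\end{aligned}
\]
is a twist. It is nonsingular if $\xi,\zeta\in t\A[[t]]$.
\end{prop}
\begin{proof}
The two expressions agree by Proposition \ref{ratio}(i). The second one shows
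nonsingularity and the counit condition. To check the cocycle identity, we
absorb $\xi,\zeta$ into $v,u$, which preserves (\ref{uv}), and put
\[
a=v\ot k^{-1}\ot1,\quad b=u\ot k\ot1,\quad
c=1\ot v\ot k^{-1}+1\ot u\ot1,\quad \kappa=1\ot1\ot k.
\]
Then $ba=p\,ab$, $ca=p\,ac$, $bc=p\,cb$, and $\kappa$ commutes with $a,b,c$.
Let $P=\psi(v)\psi(u)^{-1}\ot1\ot1$. The addition law gives
\[
\F^{12}=P\psi(b)\psi(a)^{-1},\qquad
(\id\ot\Delta)(\F)=P\psi(\kappa b)\psi(\kappa^{-1}a)^{-1},
\]
and by definition $\F^{23}=\psi(c)^{-1}\psi(\kappa c)$. The addition law also
gives
\[
\begin{aligned}
(\Delta\ot\id)(\F)&=\psi\bigl(a+\kappa(b+c)\bigr)\,
\psi(\kappa^{-1}a+b+c)^{-1}\\
&=\psi(a)\,\psi(b+c)^{-1}\psi\bigl(\kappa(b+c)\bigr)\,
\psi(\kappa^{-1}a)^{-1}\\
&=\psi(a)\psi(b)^{-1}\,\F^{23}\,\psi(\kappa b)\psi(\kappa^{-1}a)^{-1}.
\end{aligned}
\]
Multiply on the left by $\F^{12}$. Since $P$ commutes with $\F^{23}$, the
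result is $\F^{23}(\id\ot\Delta)(\F)$.
\end{proof}

\begin{rem}\label{gauge}
The following identity is needed only to match our twist with the definition
in \cite{S}:
\[
\begin{gathered}
\F(\xi,\zeta)=(V\ot V)\,\Phi\,\Delta(V)^{-1},\\
V=\psi(\zeta u)^{-1}\psi(\xi v),\qquad
\Phi=\exp_{q^{-2}}\Bigl(\frac{q^{-1}\xi\zeta}{1-q^{2}}\,f_{2}\ot e_{1}\Bigr).
\end{gathered}
\]
Here $\Phi$ is the Cremmer--Gervais twist. To prove it, absorb $\xi,\zeta$ as
before and put $a=v\ot k^{-1}$, $b=u\ot k$, $w=1\ot u$. Then
$\Phi=\psi(-aw)^{-1}$, and this commutes with $1\ot v$. Since $wa=p\,aw$,
equation (\ref{diff}) and the addition law give
$\psi(w)\psi(a)\psi(w)^{-1}=\psi(a-aw)=\psi(a)\Phi^{-1}$. Expanding
$\Delta(V)^{-1}$ by the addition law, we find
\[
\begin{aligned}
(V\ot V)\Phi\Delta(V)^{-1}
&=(V\ot1)\,\psi(w)^{-1}\Phi\,\psi(a)^{-1}\psi(w)\,\psi(b)\\
&=(V\ot1)\,\psi(a)^{-1}\psi(b)
=\psi(a+u\ot1)^{-1}\psi(v\ot1+b)=\F.
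\end{aligned}
\]
\end{rem}

\section{The Connes--Moscovici algebra and its twist}\label{connes}
Connes and Moscovici proved that (\ref{RC}) defines an associative product on
every $\HH_{1}'$-module algebra \cite[Theorem 10, with $\Omega=0$]{CM}. For
the tensor algebra of the regular module this says that
$(\Delta\ot\id)(F)F^{12}=(\id\ot\Delta)(F)F^{23}$. So in the convention
(\ref{drinfeld}) their twist is $F(t)^{-1}$. We use this fact only in part
(d) below. Put
\[
e=(e_{1}e_{2}-q\,e_{2}e_{1})L_{1},\qquad W=\psi(te)^{-1},\qquad
\J=(W\ot W)\Delta(W)^{-1}.
\]

\begin{thm}\label{second}
\begin{enumerate}
\item[\rm(a)] $\J$ is nonsingular, and
$\overline{\J}=1\ot1+t(E_{12}\ot E_{23}-E_{13}\ot h_{1})+O(t^{2})$. Thus
$\overline{\J}$ quantizes an extended Jordanian $r$-matrix of the peripheric
type \cite{LO}.
\item[\rm(b)] The nonsingular elements $k$, $x=f_{2}$ and $z=u(1-te)^{-1}$
define an embedding of Hopf algebras
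$\HH_{1,q}'\hookrightarrow U_{q}'^{\,\J}(\slt)[[t]]$.
\item[\rm(c)] Its specialization gives a homomorphism of Hopf algebras
$\iota:\HH_{1}\to U^{\overline{\J}}(\slt)[[t]]$,
\[
\iota(X)=-\tfrac12E_{32},\qquad \iota(Y)=h_{1}-h_{2},\qquad
\iota(\delta_{1})=tE_{12}(1-tE_{13})^{-1},
\]
which factors through an embedding of $\HH_{1}'$.
\item[\rm(d)] With $y=(k-1)/(p-1)$, the series
\[
F_{q}=\sum_{n\ge0}t^{n}\bigl(1\ot\langle k^{-1}\rangle_{n}\bigr)
(x\ot1-t\,z\ot y)^{n}
\]
is a nonsingular twist of $U_{q}'^{\,\J}(\slt)[[t]]$ with coefficients in
$\HH_{1,q}'\ot\HH_{1,q}'$. It specializes to the image under $\iota\ot\iota$
of
\[
F_{1}=\sum_{n\ge0}t^{n}\Bigl(1\ot\binom{Y}{n}\Bigr)(2X\ot1+Z\ot Y)^{n},
\]
and $F_{1}$ is a twist of $\HH_{1}'[[t]]$ equivalent to $F(t/2)^{-1}$.
\end{enumerate}
\end{thm}
\begin{proof}
(a) Multiplying out the coproducts of the generators, we get
\[
\Delta(e)=1\ot e+e\ot L_{1}^{2}+(1-p)\,e_{1}k\ot e_{2}L_{1}.
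\]
Let $B$ be generated by $e_{1},e_{2},L_{1}^{\pm1},L_{2}^{\pm1}$. Modulo
$\hbar B$, the element $L_{1}$ is central, and so is $e$ by the Serre
relations. Moreover $eL_{1}^{2}=p^{-1}L_{1}^{2}e$ and $W=\psi_{1/p}(te/p)$.
Hence Proposition \ref{crit} applies, with $\Delta^{\rm op}$, $1/p$, $e/p$,
$L_{1}^{2}$ in place of $\Delta$, $p$, $e$, $g$. The coefficient of $t$ in
$\J$ is $(\Delta(e)-e\ot1-1\ot e)/(1-p)$, which has the stated limit.

(b) We have
\[
ke=ek,\qquad eu=p\,ue,\qquad [e,v]=u.
\]
The second relation is the Serre relation that is quadratic in $e_{1}$. The
third follows from
$e_{1}[e_{2},f_{2}]-q\,[e_{2},f_{2}]e_{1}=q\,e_{1}k_{2}^{-1}$. Together they
give, for any power series $\varphi$,
\[
\varphi(e)u=u\varphi(pe),\qquad
[\varphi(e),v]=u\,\frac{\varphi(e)-\varphi(pe)}{(1-p)e}.
\]
For $\varphi(e)=W$, equation (\ref{diff}) says that
$\varphi(pe)=(1-te)^{-1}W$. So
\begin{equation}
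WkW^{-1}=k,\qquad WuW^{-1}=z,\qquad WvW^{-1}=x-\frac{t}{1-p}\,z.
\label{conj}
\end{equation}
Conjugation by $W$ is an isomorphism of Hopf algebras from
$U_{q}'(\slt)[[t]]$ onto $U_{q}'^{\,\J}(\slt)[[t]]$. Hence the three elements
(\ref{conj}) satisfy (\ref{uv}) with the coproduct $\Delta_{\J}$. Written in
terms of $k,x,z$, these relations are exactly (\ref{H1q}).

The monomials $z^{i}x^{j}k^{l}$ $(i,j\ge0,\ l\in\mathbb{Z})$ span
$\HH_{1,q}'$. Modulo $t$ their images are nonzero multiples of
$f_{2}^{j}k^{i+l}e_{1}^{i}$, which are linearly independent by the triangular
decomposition. So the map is injective.

(c) From (\ref{H1q}) we get $[y,x]=xk$, $[y,z]=zk$,
$\Delta_{\J}(y)=y\ot k+1\ot y$ and $(k-k^{-1})/(1-p)=-(1+k^{-1})y$. At $q=1$
it follows that $-\frac12\overline{x}$, $\overline{y}$ and $t\overline{z}$
satisfy (\ref{H1}), the last two being primitive. These are the stated images
of $X,Y,Z$.

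The monomials $Z^{i}X^{j}Y^{l}$ span $\HH_{1}'$. Up to nonzero constants
their images are $t^{i}\bigl(E_{12}^{i}E_{32}^{j}(h_{1}-h_{2})^{l}+O(t)\bigr)$.
By the Poincar\'e--Birkhoff--Witt theorem the monomials form a basis and
$\iota$ is injective on $\HH_{1}'$. For the same reason the $t$-linear
extensions of $\iota$ and of its tensor powers to formal series are
injective.

(d) By (\ref{conj}),
\[
F_{q}=(W\ot W)\,\F\Bigl(t,\frac{t^{2}}{1-p}\Bigr)\,(W\ot W)^{-1}.
\]
Proposition \ref{twist} shows that this is a twist for $\Delta_{\J}$. The
defining series of $F_{q}$ is nonsingular term by term, and it specializes to
$(\iota\ot\iota)(F_{1})$. By the injectivity just proved, $F_{1}$ is a twist.
The last assertion is Proposition \ref{equiv} below.
\end{proof}

To compare twists, put $\partial w=\Delta(w)-w\ot1-1\ot w$, and call $\omega$
a cocycle if $\omega^{12}+(\Delta\ot\id)\omega=\omega^{23}+(\id\ot\Delta)\omega$.
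By (\ref{drinfeld}), two twists which agree modulo $t^{n}$ differ in order
$t^{n}$ by a cocycle. The gauge $1+t^{n}w$ subtracts $\partial w$ in order
$t^{n}$ and leaves the lower orders unchanged. We use the following classical
fact (\cite{Dr}, \cite[Chapter XVIII]{Ka}): in the symmetric algebra of a
complex vector space $M$ of primitive elements, every cocycle has the form
$\partial w+\sigma$ with $\sigma\in\Lambda^{2}M$.

\begin{prop}\label{equiv}
The twists $F_{1}$ and $F(t/2)^{-1}$ of $\HH_{1}'[[t]]$ are equivalent.
\end{prop}
\begin{proof}
Give $X,Y,Z$ the weights $1,0,1$. In both twists the coefficient of $t^{n}$
has weight $n$, and all gauges below preserve this property. The coefficients
of $t$ are $2X\ot Y+Z\ot Y^{2}$ and $\rho=X\ot Y-Y\ot X-ZY\ot Y$, and their
difference is $\partial(XY)$. After the gauge $1+tXY$ the twists therefore
agree modulo $t^{2}$. A further gauge $\exp(ctZ)$ with $c\in\C$ is
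group-like. It keeps this agreement and adds $c\,\theta$ in order $t^{2}$,
where $\theta$ is the cocycle $[\Delta(Z),\rho]$.

We claim that every cocycle of weight $n\ge2$ equals $\partial w+c\,\theta$,
with $w$ of weight $n$ and with $c=0$ if $n>2$. Filter $\HH_{1}'$ by giving
$X,Y,Z$ the degrees $3,1,1$. By (\ref{H1}), the associated graded Hopf
algebra is the polynomial algebra on primitive generators $X,Y,Z$. So the
leading part of our cocycle is $\partial w+\sigma$, where $w$ and $\sigma$
may be taken of the same weight and degree as that leading part. Now
$X\wedge Y$ and $Z\wedge Y$ have weight $1$, while $Z\wedge X$ has weight $2$
and is the leading part of $\theta$. We can thus lower the degree by
subtracting an expression of the required form, and the claim follows by
induction on the degree.

Consequently the discrepancy between the twists can be removed in orders
$t^{2},t^{3},\ldots$ in turn. The product of the gauges converges
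$t$-adically.
\end{proof}

\begin{rem}\label{unique}
The same induction identifies the limit in Theorem \ref{main}. The
coefficient of $t^{n}$ in $\overline{\J}$ has weight $n\lambda$. As a
coalgebra with weights, $U(\g)$ is the symmetric algebra of $\g$, and
$\Lambda^{2}\g$ has no vector of weight $n\lambda$ for $n\ge2$. In order $t$,
the part $\sigma$ of the discrepancy vanishes if the $r$-matrices agree.
Hence $\overline{\J}$ is equivalent to every twist with the same $r$-matrix
whose coefficient of $t^{n}$ has weight $n\lambda$ for all $n$.
\end{rem}

\begin{rem}
By Remark \ref{gauge},
$F_{q}=(WV\ot WV)\,\Phi\,\Delta(V^{-1})(W^{-1}\ot W^{-1})$ with $\xi=t$ and
$\zeta=t^{2}/(1-q^{2})$. This is the form in which \cite{S} introduces
$F_{q}$. The constants printed there correspond to $q^{-2}\zeta$ in place of
$\zeta$, once a factor $t$ in $V$ is corrected to $t^{2}$. That choice
replaces $y$ by $(q^{-2}k-1)/(p-1)\in\hat U$ in $F_{q}$, and it changes the
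coefficient of $t$ in $F_{1}$ by $-\partial X$. The proofs of nonsingularity
and of equivalence apply to it as well, with first gauge $1+t(XY-X)$.
\end{rem}

\end{document}
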